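\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\title[Level-rank duality and runner removal]{Level-rank duality and runner removal for Schur algebras in positive characteristic}
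\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary block of weight $w$ of a Schur algebra over a field of characteristic $p>w$. We show that its derived category, together with its Weyl modules, is described by a graded algebra of KLR type on $w$ strands, in which each runner of the abacus is one marked point on a line. This extends level-rank duality for these blocks to positive characteristic. It follows that the extension groups between two Weyl modules are the cohomology of a complex of tableaux, and that their total dimension is at most $2^w w!$. This bound is sharp. We also obtain a runner removal theorem for extension groups in all degrees, with no condition on the length of the runner.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field and let $q\in\F^\times$. The $q$-Schur algebra $\mathcal S_q(n,n)$ is a quasi-hereditary cover of the Iwahori--Hecke algebra of the symmetric group $\Sy_n$. When $q=1$ it is the classical Schur algebra, whose modules are the polynomial representations of $GL_n$ of degree $n$. Its Weyl modules $\Delta(\la)$ and simple modules $L(\la)$ are labelled by the partitions of $n$. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$; we assume that it exists. A block is determined by an $e$-core and a weight $w$, and for fixed $w$ the degree $n$ can be arbitrarily large.

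Two basic problems are to find the decomposition numbers $[\Delta(\mu):L(\la)]$ and the groups $\Ext^i(\Delta(\la),\Delta(\mu))$. The second goes back to Akin and Buchsbaum \cite{AB88}. Over $\C$ the first is solved by the canonical basis of the Fock space \cite{LLT96,Ari96,VV99}. James conjectured that the same answer holds in characteristic $p>w$, and Williamson \cite{Wil17} showed that it does not.

Runner removal theorems compare blocks for different values of $e$. James and Mathas \cite{JM02} showed that deleting an empty runner of the abacus preserves $v$-decomposition numbers, and Chuang and Miyachi \cite{CM10} explained this by Morita equivalences. Fayers treated full runners \cite{Fay07}, and then runners of any length on which the two partitions satisfy a balancing condition \cite{Fay09}. For Ariki--Koike algebras, the full runner theorem is due to Dell'Arciprete \cite{Del23} and the empty runner theorem to Dell'Arciprete and Putignano \cite{DP25}; see also \cite{Qin26}.

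These results suggest that a block has a description in which only the $w$ moves of beads are visible. Rouquier blocks do: for $w<p$ they are Morita equivalent to wreath products with $\Sy_w$ \cite{CK02,CT03a}. Every block is derived equivalent to a Rouquier block \cite{CR08}, but these equivalences do not preserve Weyl modules. In this paper we give such a description for every block, keeping track of the Weyl modules.

Throughout, we assume that
\begin{equation}\tag{$*$}
\text{either } \F=\C, \quad\text{or } \F \text{ has characteristic } p>w \text{ and } q\in\F_p .
\end{equation}
This includes $q=1$, where $e=p$. We record the runner lengths of a block as a point $X=(x_1,\dots,x_e)\in\R^e$, write $B_X$ for the block, and label its Weyl modules by $e$-quotients. We construct a finite-dimensional graded quasi-hereditary algebra $T_X$ from operators on polynomials in $w$ variables. Its standard modules $M(\la)$ have bases of tableaux. We write $\per(T_X)$ for the category of perfect dg modules, where $T_X$ has zero differential.

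\begin{thm}[Theorem \ref{main}]\label{i1}
There is an equivalence of triangulated categories
\[
\kappa\colon D^b(B_X)^{\mathrm{op}}\longrightarrow \per(T_X)
\]
such that $\kappa\Delta(\la)\cong M(\la)$ for every $\la$.
\end{thm}

The point of the theorem is the statement about Weyl modules. The projective modules are built from Weyl modules by extensions, so $B_X$ and its decomposition matrix can be recovered inside $\per(T_X)$. This holds whether or not James's conjecture is true for the block. We give two applications.

\begin{thm}[Theorem \ref{ext}]
Let $\la,\mu$ label Weyl modules in a block of weight $w$. Then $\Ext^*(\Delta(\la),\Delta(\mu))$ is the cohomology of a complex with basis the pairs $(I,\sigma)$, where $I$ is a set of nodes of the $e$-quotient $\mu$ and $\sigma$ is a $\la$-tableau of type $C_I(\mu)$. In particular,
\[
\sum_{i\ge0}\dim\Ext^i(\Delta(\la),\Delta(\mu))\le 2^w\,w!,
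\]
and this bound is attained whenever $e\ge 2w$.
\end{thm}

\begin{thm}[Theorem \ref{runner}]
Let $\la^+,\mu^+$ be obtained from $\la,\mu$ by inserting the same runners, of any lengths and with empty quotient, into both abacus displays. Then for all $i$,
\[
\Ext^i(\Delta(\la),\Delta(\mu))\cong\Ext^{i+U(\mu)-U(\la)}(\Delta(\la^+),\Delta(\mu^+)),
\]
where $U$ is an explicit count of nodes.
\end{thm}

Fayers' balancing condition is $U(\la)=U(\mu)$. Thus the failure of his condition is measured by a shift in homological degree. For $q=1$ and $i\le p-3$, the groups $\Ext^i(\Delta(\la),\Delta(\mu))$ are also extension groups between Specht modules \cite{HN04}.

The algebra $T_X$ is a form of Webster's steadied weighted KLR algebra for the quiver with one loop \cite{Web19,Web17a}. Over $\C$, Theorem \ref{i1} is a version of the level-rank Koszul duality conjectured by Chuang and Miyachi and established in \cite{SVV14,Web17b}. Those proofs use Koszulity in characteristic zero. Our theorem is closer in spirit to modular Koszul duality for flag varieties \cite{RSW14,AMRW19}. Unlike the geometric model of \cite{AR18}, it does not require $p$ to exceed the number of rows. We do not treat $w\ge p$, or Ariki--Koike algebras of level greater than one.

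The proof compares wall-crossing on the two sides. For Schur algebras we use the theorem of Losev \cite{Los15} that Rickard complexes perform a partial Ringel duality. For $T_X$ we use a version of Webster's change-of-charge bimodules \cite{Web17a}, and prove the properties we need over $\F$. Both operations mutate the standard modules in the same way, which reduces the theorem to Rouquier blocks.

In Section \ref{s2} we fix notation and state the results that we quote. In Section \ref{s3} we construct $T_X$ and resolve its standard modules. Section \ref{s4} treats wall-crossing, and Section \ref{s5} proves the three theorems. Section \ref{s6} contains an example and a conjecture.

\section{Basic definitions}\label{s2}

\subsection{The abacus}
The hyperplanes of $\R^e$ on which some $x_a-x_b$ $(a\ne b)$ is an integer are called \textbf{walls}. A point on no wall is \textbf{regular}, and the connected components of the set of regular points are \textbf{alcoves}.

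A regular $X$ defines an abacus whose $a$th runner is $x_a+\Z$. The union of the runners is ordered like $\Z$. We display an $e$-multipartition $\la$ of $w$ by placing beads at the points $x_a+\la^{(a)}_i-i$ for $i\ge1$. Counting the gaps before each bead gives a partition of $e$-weight $w$ with $e$-quotient $\la$. As $\la$ varies we obtain the partitions of one block $B_X$, which depends only on the alcove of $X$. Every block of weight $w$ arises: take $ex_1,\dots,ex_e$ to be the first gaps on the runners in a display of its core.

The \textbf{position} of the node $(i,j,a)$ of $\la$ is $x_a+j-i$. For regular $X$, the multiset of positions determines $\la$. We write $c(\la)$ for the sum of the positions.

\subsection{Graded modules and dg modules}
The shift $\langle m\rangle$ raises degrees by $m$. We regard a graded algebra as a dg algebra with zero differential, so that a complex of graded modules has a total dg module. If $M$ has a finite resolution by finitely generated graded projectives, then in the derived category of dg modules
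\begin{equation}\label{tot}
\Hom^n(M,N)=\bigoplus_{i+j=n}\Ext^i(M,N)_j ,
\end{equation}
where $j$ is the internal degree. In this category $\langle m\rangle=[-m]$. Angle brackets around a set of objects denote the triangulated subcategory they generate. An object $E$ is \textbf{exceptional} if $\Hom^*(E,E)=\F$.

\subsection{Walls and mutations}\label{walls}
Let $X_0$ lie on exactly one wall, where $x_b-x_a\in\Z$. Let $X_\pm$ be obtained by adding $\pm\varepsilon$ to $x_b$, for small $\varepsilon>0$. We use the indices $0,+,-$ for objects attached to these three points.

Write $\mu\sim\la$ if $\la$ and $\mu$ have the same multiset of positions at $X_0$. Write $\mu\prec\la$ if moreover $|\mu^{(b)}|<|\la^{(b)}|$. For $\mu\sim\la$ we have
\[
\mu\prec\la\iff c_+(\mu)<c_+(\la)\iff c_-(\mu)>c_-(\la).
\]

\begin{defn}
Let $(E_\la)$ be exceptional objects of a triangulated category. Put $\mathcal E_{\prec\la}=\langle E_\mu:\mu\prec\la\rangle$, and suppose that $\Hom^*(\mathcal E_{\prec\la},E_\la)=0$. A \textbf{mutation} of $E_\la$ is an exceptional object $E\in\langle E_\la,\mathcal E_{\prec\la}\rangle$ with $\Hom^*(E,\mathcal E_{\prec\la})=0$.
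\end{defn}

A mutation is unique up to shift. Indeed, the left orthogonal of $\mathcal E_{\prec\la}$ embeds in the quotient $\langle E_\la,\mathcal E_{\prec\la}\rangle/\mathcal E_{\prec\la}\simeq D^b(\F)$.

\begin{prop}\cite{CR08,Los15}\label{losev}
There is an equivalence $\Psi\colon D^b(B_-)\to D^b(B_+)$ such that, for every $\la$, the object $\Psi\Delta^-(\la)$ is a mutation of $\Delta^+(\la)$ in $D^b(B_+)^{\mathrm{op}}$.
\end{prop}

\begin{proof}
Crossing the wall exchanges two adjacent runners. On partitions, it removes all removable $i$-nodes and adds all addable $i$-nodes, for some residue $i$. We have $\la\sim\mu$ exactly when the two partitions agree after all removable $i$-nodes are removed. So the classes of $\sim$ are the families of \cite{Los15}. On a family in $B_+$, the order $\prec$ refines the dominance order.

The $i$-induction and $i$-restriction functors form an $\mathfrak{sl}_2$-categorification, and the Rickard complex $\Theta$ gives equivalences between $D^b(B_+)$ and $D^b(B_-)$ in both directions \cite[Theorem 6.4, \S7.6]{CR08}. By the branching rule for Weyl modules, this is a highest weight categorification in the sense of \cite{Los15}. We use two results of that paper.
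\begin{enumerate}
\item The category has a filtration by Serre subcategories stable under both functors. The subquotients are highest weight categories indexed by the families, and each is a basic categorification \cite[\S5]{Los15}.
\item In a basic categorification, $\Theta$ realises Ringel duality. That is, $\Theta$ or its inverse sends each standard object to a shift of the costandard object with the opposite $i$-signature \cite[\S7]{Los15}.
\end{enumerate}
Choose $\Psi$ as in (2). The Weyl modules of one family generate a triangulated subcategory stable under $\Theta$. The quotient functor identifies it with the derived category of the subquotient in (1). There, the costandard object labelled by $\la$ is exceptional, lies in $\langle\Delta^+(\mu):\mu\preceq\la\rangle$, and receives no maps from shifts of $\Delta^+(\mu)$ with $\mu\prec\la$. Hence it is a mutation in the opposite category.
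\end{proof}

\subsection{Rouquier blocks}
Let $Z$ be the basic algebra of a block of weight one. Its Weyl modules are $\Delta_1=L_1$ and, for $2\le a\le e$, the uniserial modules $\Delta_a$ with factors $L_a,L_{a-1}$. Given representations $V_a$ of $\Sy_{w_a}$ with $\sum w_a=w$, let $\Delta[V_1,\dots,V_e]$ be the $Z\wr\Sy_w$-module induced from $\boxtimes_a(\Delta_a^{\otimes w_a}\otimes V_a)$. We write $S^\nu$ for a Specht module.

\begin{thm}[{\cite{CK02,CT03a} for $q=1$, \cite{CM10} for $q\neq1$}]\label{rock}
Suppose that $x_{a+1}-x_a>w$ for all $a$. Then $B_X$ is Morita equivalent to $Z\wr\Sy_w$, with $\Delta(\la)$ corresponding to $\Delta[V_1,\dots,V_e]$ for $V_a=S^{\la^{(a)}}\otimes\sgn^a$.
\end{thm}

Twisting by the sign character of $\Sy_w$ changes all the $V_a$ at once, so only the alternation of the signs matters. This theorem is the only place where we need $q\in\F_p$.

Let $\widetilde A$ be the category with objects $0,\dots,e$ and morphism spaces
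\[
\widetilde A(j,j')=Y^{\max(j'-j,0)}\F[Y],\qquad \deg Y=2.
\]
Let $A$ be its quotient by the object $0$. This is the Auslander algebra of $\F[Y]/(Y^e)$. It is quasi-hereditary, and its standard module $\Delta^A_a$ is one-dimensional at each object $j\ge a$ and zero elsewhere.

Define $\Delta^A(\la)$ like $\Delta[V_1,\dots,V_e]$, using the modules $\Delta^A_a$ and $V_a=S^{\la^{(a)}}$. Since $\F\Sy_w$ is semisimple, $A\wr\Sy_w$ is quasi-hereditary with standard modules $\Delta^A(\la)$ \cite{CT03b}.

\begin{cor}\label{koszul}
In the situation of Theorem \ref{rock}, there is an equivalence $D^b(B_X)^{\mathrm{op}}\to\per(A\wr\Sy_w)$ sending each $\Delta(\la)$ to a shift of $\Delta^A(\la)$.
\end{cor}

\begin{proof}
The algebra $Z$ is Koszul, and its quadratic dual is $A$ with all arrows in degree one. The Weyl module $\Delta_a$ has a linear projective resolution $P_e\to\dots\to P_a$. Koszul duality \cite{BGS96,Kel94} therefore gives a dg bimodule $\Omega$, quasi-isomorphic over $Z$ to $\bigoplus L_a$, such that $\mathrm{RHom}_Z(-,\Omega)$ is an equivalence onto $\per(A)$ sending $\Delta_a$ to $\Delta_a^A$. Replace $L_a$ by $L_a[-a]$. Then $A$ acquires the even grading above, and $\Delta_a$ is sent to $\Delta^A_a[-a]$.

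Take the $w$th tensor power and pass to $\Sy_w$-equivariant objects. This is again an equivalence, because $w!$ is invertible in $\F$. By the Koszul sign rule,
\[
(\Delta^A_a[-a])^{\otimes m}\cong\big((\Delta_a^A)^{\otimes m}\otimes\sgn^a\big)[-am].
\]
These signs cancel those in Theorem \ref{rock}, and the $S^{\la^{(a)}}$ are self-dual.
\end{proof}

\section{A KLR-type algebra on $w$ strands}\label{s3}

\subsection{Chambers and operators}
We define the algebras by divisibility conditions on operators, in the manner of \cite{GKV97}.

Let $\mathbb E=\R^w\times\R^e$, with coordinates $y_i$ and $x_a$. Put $R=\F[h,z_1,\dots,z_e]$ and $P=R[Y_1,\dots,Y_w]$, with all variables in degree $2$. The group $\Sy=\Sy_w$ permutes the $y_i$ and the $Y_i$. Let $\A$ be the following set of affine functions $\alpha$ on $\mathbb E$, each with an associated polynomial $\bar\alpha\in P$:
\[
\alpha=y_i-y_j-1,\quad \bar\alpha=Y_i-Y_j-h\quad(i\ne j);\qquad\qquad \alpha=y_i-x_a,\quad\bar\alpha=Y_i-z_a .
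\]
By a \textbf{hyperplane} we now mean the zero set of some $\alpha\in\A$, or a \textbf{root hyperplane} $y_i=y_j$. The components of the complement of all hyperplanes are \textbf{chambers}.

For chambers $C,C'$, let $r(C,C')$ be the product of the $\bar\alpha$ for those $\alpha$ that are negative on $C$ and positive on $C'$. Let $\delta=\prod_{i<j}(Y_i-Y_j)$, which is coprime to every $\bar\alpha$. The nil-Hecke algebra $\mathrm{NH}=\End_{P^{\Sy}}(P)$ consists of operators $f=\sum_\sigma f_\sigma\sigma$ with $f_\sigma\in\delta^{-1}P$.

\begin{defn}
Let $H$ be the category whose objects are the chambers, with
\[
H(C,C')=\{f\in\mathrm{NH}: f_\sigma\in r(\sigma C,C')\,\delta^{-1}P\text{ for all }\sigma\in\Sy\}.
\]
An operator of degree $m$ in $H(C,C')$ is given degree $m+d(C)-d(C')$, where $d(C)$ is the number of $\alpha\in\A$ positive on $C$. Put $\W=H\otimes_R\F$, where $h$ and the $z_a$ act on $\F$ as zero.
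\end{defn}

These spaces are closed under composition, since $r(C,C'')$ divides $r(C,C')r(C',C'')$. Each $\sigma\in\Sy$ is an isomorphism $C\to\sigma C$.

To adjacent chambers $C,C'$ we attach an element of $H(C,C')$. If they are separated by some $\alpha\in\A$, it is $r(C,C')$, which has degree $1$. If they are separated by $y_i=y_j$, it is the Demazure operator $(Y_i-Y_j)^{-1}(1-s_{ij})$, which has degree $-2$. For arbitrary $C,C'$, let $\psi(C,C')$ be the composite of these elements along some gallery that crosses each hyperplane at most once.

\begin{lem}\label{basis}
For any choices of galleries, the elements $\psi_\sigma=\psi(\sigma C,C')\sigma$ with $\sigma\in\Sy$ form a basis of $H(C,C')$, as a left and as a right $P$-module.
\end{lem}

\begin{proof}
Replacing $C$ by a translate, we may assume that $C$ and $C'$ lie in the same Weyl chamber. This fixes a Bruhat order on $\Sy$. Let $\delta_\sigma$ be the product of the $Y_i-Y_j$ over the root hyperplanes separating $\sigma C$ from $C'$. These hyperplanes are crossed in the order given by a reduced word for $\sigma$. Expanding the Demazure operators gives
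\begin{equation}\label{lead}
\psi_\sigma=\pm\frac{r(\sigma C,C')}{\delta_\sigma}\,\sigma+\text{terms with }\tau<\sigma .
\end{equation}
So the $\psi_\sigma$ are independent.

Let $f\in H(C,C')$ and let $\sigma$ be maximal with $f_\sigma\ne0$. The usual basis of $\mathrm{NH}$ shows that $f_\sigma\in\delta_\sigma^{-1}P$, so $f_\sigma\in r(\sigma C,C')\delta_\sigma^{-1}P$. We can therefore cancel this term with a left or right multiple of $\psi_\sigma$, and continue by induction.
\end{proof}

The leading coefficients in \eqref{lead} remain non-zero when $h=z_a=0$. Hence $\W(C,C')$ acts faithfully on $\F[Y_1,\dots,Y_w]$, and any of its elements of the form \eqref{lead}, one for each $\sigma$, are a basis.

\begin{lem}\label{star}
There is an anti-involution of $\W$ that fixes the objects and preserves degrees.
\end{lem}

\begin{proof}
The map $f\mapsto f^\dagger=\sum\sgn(\sigma)\sigma^{-1}f_\sigma$ is an anti-involution of $\mathrm{NH}$, as it fixes $P$ and the Demazure operators. Let $m(C)$ be the product of the $\bar\alpha$ with $\alpha$ negative on $C$. For $f\in H(C,C')$ put $f^*=m(C)^{-1}f^\dagger m(C')$.

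Since $m(C'')/m(C)=r(C'',C)/r(C,C'')$, the coefficient of $\sigma^{-1}$ in $f^*$ lies in $r(\sigma^{-1}C',C)\delta^{-1}P$. The operator $f^*$ maps $P$ into $m(C)^{-1}P\cap\delta^{-1}P=P$. So $f^*\in H(C',C)$. The degree is unchanged, $f^{**}=f$, and $(gf)^*=f^*g^*$.
\end{proof}

We write $M^\circledast$ for the resulting dual of a finite-dimensional graded module $M$.

\subsection{Local subcategories}
Let $v\in\mathbb E$ have stabiliser $G\le\Sy$. A chamber is \textbf{near} $v$ if its closure contains $v$. Let $H_v$ have these chambers as objects, and as morphisms those $f$ with $f_\sigma=0$ for $\sigma\notin G$. Put $\W_v=H_v\otimes_R\F$. The proof of Lemma \ref{basis} shows that the $\psi_\sigma$ with $\sigma\in G$ are a basis of $H_v(C,C')$.

For any chamber $C'$, let $\pi_v(C')$ be the chamber near $v$ that lies on the same side as $C'$ of every hyperplane through $v$.

\begin{lem}\label{free}
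For every chamber $C'$, composition gives isomorphisms of functors on $H_v$, up to grading shifts of the summands,
\[
H(-,C')\cong\bigoplus_{\sigma\in G\backslash\Sy}H_v(-,\pi_v(\sigma C')),\qquad H(C',-)\cong\bigoplus_{\sigma\in G\backslash\Sy}H_v(\pi_v(\sigma C'),-).
\]
The same holds for $\W$ and $\W_v$.
\end{lem}

\begin{proof}
Let $C$ be near $v$, let $\tau\in G$, and put $D=\pi_v(\sigma C')$. A minimal gallery from $\tau C$ to $D$ crosses only hyperplanes through $v$, and one from $D$ to $\sigma C'$ crosses only the others. So their concatenation is minimal, and
\[
\sigma^{-1}\psi(D,\sigma C')\cdot\psi(\tau C,D)\tau
\]
is, up to sign, a valid choice of $\psi_{\sigma^{-1}\tau}$. Lemma \ref{basis} gives the first isomorphism, and the second is symmetric.
\end{proof}

The same proof applies to the inclusion $\W_{v'}\subseteq\W_v$ for $v'$ close to $v$.

Now let $X$ be regular. Let $\W_X$ be the full subcategory of $\W$ on the chambers that meet the \textbf{slice} $\R^w\times\{X\}$. We regard it as a graded algebra. Eliminating the $y_i$ from the inequalities defining a chamber leaves inequalities of the form $x_a-x_b>m$ with $m\in\Z$. So $\W_X$ depends only on the alcove of $X$, and it contains $\W_v$ for every $v$ in the slice. By Lemma \ref{free}, the induction functor $\Ind_v=\W_X\otimes_{\W_v}-$ is exact, and
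\begin{equation}\label{ind}
(\Ind_vN)(C)=\bigoplus_{\sigma\in G\backslash\Sy}N(\pi_v(\sigma C)),\qquad \Ext^*(\Ind_vN,N')=\Ext^*(N,\Res_vN').
\end{equation}

\subsection{Standard modules}
A point $v$ of the slice is a \textbf{vertex} if all its coordinates $v_i$ lie in $\bigcup_a(x_a+\Z)$. Write nearby points of the slice as $v+\eta$. The hyperplanes through $v$ are then $\eta_i=\eta_j$ for $v_i-v_j\in\{0,\pm1\}$, and $\eta_i=0$ for $v_i\in\{x_1,\dots,x_e\}$. A chamber near $v$ is \textbf{negative} if it contains such a point with some $\eta_i<0$. A $\W_v$-module is \textbf{cyclotomic} if it vanishes on all negative chambers.

Number the nodes of each multipartition $\la$ from $1$ to $w$ according to a standard tableau. Let $v_\la$ be the vertex whose $k$th coordinate is the position of the $k$th node. For $I\subseteq\{1,\dots,w\}$, let $C_I(\la)$ be the chamber containing $v_\la+\eta$, where
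\[
\eta_k=-\varepsilon_k\ \ (k\in I),\qquad\eta_k=\varepsilon_k\ \ (k\notin I),\qquad 0<\varepsilon_1\ll\dots\ll\varepsilon_w\ll1 .
\]
Put $C_\la=C_\varnothing(\la)$. Close to $v_\la$, this chamber consists of the positive $\eta$ that increase along the rows and columns of $\la$.

\begin{lem}\label{cyc}
If the vertex $v$ is not a permutation of any $v_\la$, then every cyclotomic $\W_v$-module is zero. For $v=v_\la$, every graded cyclotomic module is a direct sum of shifts of one simple module $K_\la$. This module is one-dimensional, in degree $0$, on each $gC_\la$ with $g\in G$, and is zero on the other chambers.
\end{lem}

\begin{proof}
Consider the chambers that contain a point with all $\eta_i>0$. Reading the $v_i$ in increasing order of the $\eta_i$ gives a word. The crossing operators are those of the faithful polynomial representation of the KLR algebra \cite{KL09} of the quiver with vertices $\bigcup_a(x_a+\Z)$ and arrows $t\to t+1$. So this full subcategory is Morita equivalent to that KLR algebra.

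Let $C$ be negative, and let $C^+$ be obtained by adding a constant to all the $\eta_i$ to make them positive. By Lemma \ref{basis}, a morphism in our subcategory that factors through $C$ factors through the composite $C^+\to C\to C^+$. This composite is the product of the $Y_i$ with $\eta_i<0$ and $v_i\in\{x_1,\dots,x_e\}$. Such elements generate exactly the cyclotomic ideal for the weight $\sum_a\Lambda_{x_a}$.

The quotient is therefore Morita equivalent to a tensor product of cyclotomic KLR algebras of level one and type $A_\infty$. Such an algebra is zero unless its content is that of a partition. In that case it is a matrix algebra, and its simple module has one basis vector for the word of each standard tableau \cite{BK09,HM10}.
\end{proof}

The exact sequence in the next proof is an analogue of one of Kang and Kashiwara \cite{KK12}. The resolution resembles those of \cite{BLPW10}.

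\begin{prop}\label{cube}
Let $v=v_\la$. Then $K_\la$ has a projective resolution with $j$th term
\[
\bigoplus_{|I|=j}\W_v(C_I(\la),-)\langle j\rangle ,
\]
and $\Ext^*_{\W_v}(K_\la,K_\la)=\F$.
\end{prop}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Let $\mu$ be $\la$ with its last node removed. Let $v^\pm$ be obtained from $v$ by slightly increasing or decreasing the last coordinate. Then $\W_{v^\pm}\cong\W_{v_\mu}\otimes\F[Y_w]$. Let $M^\pm$ be the $\W_v$-module induced from the $\W_{v^\pm}$-module $K_\mu\otimes\F[Y_w]$. We will construct an exact sequence
\begin{equation}\label{ses}
0\longrightarrow M^-\langle1\rangle\longrightarrow M^+\longrightarrow K_\la\longrightarrow0 .
\end{equation}

The restriction of $K_\la$ to $\W_{v^+}$ is $K_\mu$, and its restriction to $\W_{v^-}$ is zero. By induction,
\begin{equation}\label{exts}
\Ext^*(M^+,K_\la)=\F,\qquad\Ext^*(M^-,K_\la)=0 .
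\end{equation}
By Lemma \ref{cyc}, the largest cyclotomic quotient of $M^+$ is thus $K_\la$. The kernel $J$ is generated by the values of $M^+$ on negative chambers.

Apply Lemma \ref{free} to $\W_{v^+}\subseteq\W_v$. If $M^+$ is non-zero on a negative chamber, then a point of that chamber has only one negative $\eta_i$, and some element of $G$ moves it to the last place. The resulting chamber is near $v^-$. So $J$ is generated by $\Res_{v^-}M^+$. The same formula shows that this restriction is cyclotomic for $\W_{v_\mu}$, and that on $C_{\{w\}}(\la)$ only the trivial coset contributes.

That space is free of rank one over $\F[u]$, where $u=Y_1+\dots+Y_w$ is central. Here $u$ acts as $Y_w$, since $Y_1,\dots,Y_{w-1}$ kill cyclotomic modules. Its generator has degree
\[
\deg\psi(C_\la,C_{\{w\}}(\la))=\chi+n_{t-1}+n_{t+1}-2n_t .
\]
In this formula $t=v_w$, the number of nodes of $\mu$ with position $s$ is $n_s$, and $\chi$ is $1$ if $t$ is some $x_a$ and $0$ otherwise. The right-hand side is $1$ because $\mu$ has an addable node with position $t$. Hence $\Res_{v^-}M^+\cong K_\mu\otimes\F[Y_w]\langle1\rangle$, and adjunction gives a map $M^-\langle1\rangle\to M^+$ with image $J$.

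On each chamber, $M^-$ and $M^+$ are free $\F[u]$-modules of the same finite rank, by Lemma \ref{free}. The cokernel is finite-dimensional, so the map is injective. This proves \eqref{ses}.

Inducing the resolution of $K_\mu$ gives resolutions of $M^+$ and $M^-$, indexed by the sets $I$ with $w\notin I$ and $w\in I$ respectively. Their mapping cone is the required resolution. The last claim follows from \eqref{ses} and \eqref{exts}.
\end{proof}

\begin{defn}
Put $M(\la)=\Ind_{v_\la}K_\la$. A \textbf{$\la$-tableau of type $C$} is an element $\sigma\in\Sy$ such that the following inequalities hold on $\sigma C$:
\begin{itemize}
\item $y_k>x_a$ if node $k$ is $(1,1,a)$;
\item $y_l>y_k+1$ if node $l$ is immediately to the right of node $k$;
\item $y_l>y_k-1$ if node $l$ is immediately below node $k$.
\end{itemize}
Its \textbf{degree} is $\deg\psi(C_\la,\sigma C)$.
\end{defn}

These are the tableaux of \cite{Web17a}. The inequalities say that $\pi_{v_\la}(\sigma C)=C_\la$. So by \eqref{ind}, $M(\la)(C)$ has a homogeneous basis indexed by the $\la$-tableaux of type $C$. The inequalities also give the following fact.
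\begin{equation}\label{supp}
\parbox{0.85\textwidth}{If there is a $\la$-tableau of type $C$, then at each point in the closure of $C$ the coordinates $y_k$ can be reordered so that $y_k$ is at least the position of node $k$ for all $k$.}
\end{equation}
In particular $\Res_{v_\la}M(\la)=K_\la$, and $\Res_{v_\mu}M(\la)=0$ unless $\mu=\la$ or $c(\mu)>c(\la)$. By \eqref{ind} and Proposition \ref{cube}, each $M(\la)$ is exceptional, and
\begin{equation}\label{semi}
\Ext^*(M(\mu),M(\la))=0\quad\text{unless }\mu=\la\text{ or }c(\mu)>c(\la).
\end{equation}

\subsection{The algebra $T_X$}
For a chamber $C$ of $\W_X$, let $c(C)$ be the infimum of $\sum y_i$ on the intersection of $C$ with the slice.

\begin{defn}
Let $T_X$ be the quotient of $\W_X$ by the ideal generated by the chambers with $c(C)=-\infty$.
\end{defn}

\begin{prop}\label{qh}
The algebra $T_X$ is finite-dimensional and quasi-hereditary, with standard modules $M(\la)$ and costandard modules $M(\la)^\circledast$. The simple head $D(\la)$ of $M(\la)$ is self-dual. Every other composition factor of $M(\la)$ is a shift of some $D(\mu)$ with $c(\mu)>c(\la)$. Extension groups between finite-dimensional $T_X$-modules are the same over $T_X$ and over $\W_X$.
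\end{prop}

\begin{proof}
By \eqref{supp}, $M(\la)$ vanishes on the chambers with $c(C)<c(\la)$, so it is a $T_X$-module.

Suppose that $c(C)=t$ is finite. The closure of $C$ in the slice contains no line, so the infimum is attained at a vertex $v$. Every negative chamber $C'$ near $v$ has $c(C')<t$, as one sees by decreasing the negative $\eta_i$. Let $J_t$ be the ideal generated by the chambers with $c(C')<t$. Then every $T_X/J_t$-module restricts to a cyclotomic $\W_v$-module.

By Lemma \ref{cyc}, in $T_X/J_t$ the chamber $C$ is either zero or isomorphic to some $C_\la$ with $c(\la)=t$. Moreover $\Hom(M(\la),N)=N(C_\la)$ for every $T_X/J_t$-module $N$. So $M(\la)$ is the projective $T_X/J_t$-module attached to $C_\la$. Using Lemma \ref{star} for right modules, we see that each step of the finite filtration $(J_t)$ is finite-dimensional.

It also follows that each simple module is a quotient of some $M(\la)$. Since $M(\la)$ is generated by the one-dimensional space $M(\la)(C_\la)$, its head $D(\la)$ is simple. The claims about duality and composition factors follow by evaluating on the chambers $C_\mu$ and using \eqref{supp}.

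By \eqref{ind}, the group $\Ext^*_{\W_X}(M(\la),M(\mu)^\circledast)$ vanishes unless $\la=\mu$ or $c(\la)>c(\mu)$. Duality makes this group symmetric in $\la$ and $\mu$. So it is zero for $\la\ne\mu$, and it is $\F$ for $\la=\mu$ by Proposition \ref{cube}.

The $T_X$-modules form a Serre subcategory of the $\W_X$-modules. So $\Ext^1$ is the same in both categories, and $\Ext^2_{T_X}$ embeds in $\Ext^2_{\W_X}$. Thus $\Ext^2_{T_X}(M(\la),M(\mu)^\circledast)=0$ for all $\la,\mu$, and $T_X$ is quasi-hereditary by \cite[Theorem 1]{DR92}. The extension groups over $T_X$ and $\W_X$ now agree from standard to costandard modules. Each of these two families generates $D^b(T_X)$, so they agree in general.
\end{proof}

By \eqref{tot}, we may identify $\per(T_X)$ with the triangulated category of dg $\W_X$-modules generated by the $M(\la)$.

\section{Crossing a wall}\label{s4}

\subsection{A local duality}
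Let $v\in\mathbb E$ be any point, with stabiliser $G$, and put $\mathcal Z=\F[Y_1,\dots,Y_w]^G$. All morphism spaces of $\W_v$ are free $\mathcal Z$-modules of the same finite rank. For $C$ near $v$, let $\overline C$ be the chamber near $v$ on the opposite side of every hyperplane through $v$.

\begin{lem}\label{dual}
There is a $\mathcal Z$-linear map $t_C\colon\W_v(C,\overline C)\to\mathcal Z$ such that, for every $C'$ near $v$, the pairing
\[
\W_v(C',\overline C)\times\W_v(C,C')\longrightarrow\mathcal Z,\qquad(f,g)\longmapsto t_C(fg),
\]
is perfect.
\end{lem}

\begin{proof}
We prove this for $H_v$ over $P^G$, and then specialise. Let $\delta_G$ be the product of the $Y_i-Y_j$ with $i<j$ and $v_i=v_j$. Put $n=r(C,\overline C)$. For $f\in H_v(C,\overline C)$ we have $f_1\in n\delta_G^{-1}P$, so
\[
t_C(f)=\sum_{\tau\in G}\tau(f_1/n)
\]
lies in $P^G$. This is the trace of the operator $n^{-1}f$ over the fraction field of $P^G$.

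Let $\Pi$ be the product of the $\bar\alpha$ with $\alpha(v)=0$. After inverting $\Pi$, each morphism space of $H_v$ becomes the matrix algebra $\End_{P^G}(P)[\Pi^{-1}]$, and $n$ becomes a unit. So the pairing becomes perfect.

After inverting $\delta_G^2$ instead, $H_v(C,C')$ becomes $\bigoplus_{\sigma\in G}r(\sigma C,C')P[\delta_G^{-1}]\sigma$, and similarly for $H_v(C',\overline C)$. Only the terms $\sigma$ and $\sigma^{-1}$ pair with each other, and
\[
r(\sigma^{-1}C',\overline C)\,r(C,\sigma^{-1}C')=n .
\]
So the pairing becomes a sum of copies of the trace form of the \'etale extension $P[\delta_G^{-1}]$ of $P^G[\delta_G^{-2}]$, which is perfect.

The determinant of the pairing thus divides both a power of $\Pi$ and a power of $\delta_G^2$. These are coprime, so it is a unit.
\end{proof}

\subsection{The wall-crossing functor}
We return to the notation of Subsection \ref{walls}. The spaces $\W(C,C')$, for $C$ in $\W_+$ and $C'$ in $\W_-$, form a graded bimodule. Let $\Phi$ be the derived tensor product with it. Thus $\Phi$ sends the projective $\W_+$-module $\W(C,-)$ to the restriction of $\W(C,-)$ to $\W_-$.

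\begin{prop}\label{ff}
The functor $\Phi$ is fully faithful on $\per(T_+)$.
\end{prop}

\begin{proof}
Let $v$ be a point over $X_0$, and let $\W_v^\pm$ be the full subcategory of $\W_v$ on the chambers of $\W_\pm$. Moving along a segment from $v$ shows that $\pi_v$ sends chambers of $\W_\pm$ to chambers of $\W_v^\pm$. Reflecting in $v$ shows that $C\mapsto\overline C$ exchanges the objects of $\W_v^+$ and $\W_v^-$.

For $C$ in $\W_v^+$, let $Q_C$ be the restriction of $\W_v(C,-)$ to $\W_v^-$. By Lemma \ref{dual},
\[
Q_C\cong\Hom_{\mathcal Z}(\W_v^-(-,\overline C),\mathcal Z).
\]
Hence $\Ext^*_{\W_v^-}(N,Q_C)=\Ext^*_{\mathcal Z}(N(\overline C),\mathcal Z)$ for every finitely generated module $N$. For $C,D$ in $\W_v^+$, a second use of Lemma \ref{dual} gives
\begin{equation}\label{QQ}
\Ext^*_{\W_v^-}(Q_C,Q_D)=\Hom_{\mathcal Z}(\W_v(C,\overline D),\mathcal Z)=\W_v(D,C),
\end{equation}
and the identification is given by composition.

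Now let $C$ be in $\W_v^+$, and let $C'$ be any chamber of $\W_+$. By Lemma \ref{free}, induction from $\W_v^-$ to $\W_-$ is exact, and it sends $Q_C$ to $\Phi\W(C,-)$. By the same lemma, the restriction of $\Phi\W(C',-)$ to $\W_v^-$ is $\bigoplus_\sigma Q_{\pi_v(\sigma C')}$. So \eqref{QQ} gives
\[
\Ext^*(\Phi\W(C,-),\Phi\W(C',-))=\bigoplus_{\sigma\in G\backslash\Sy}\W_v(\pi_v(\sigma C'),C)=\W(C',C).
\]
Thus $\Phi$ is fully faithful on this pair of projectives.

By Proposition \ref{cube}, $M^+(\la)$ has a finite resolution by projectives attached to the chambers $C_I(\la)$. These are all near the limit $v$ of $v_\la$ as $X_+$ tends to $X_0$. The result follows.
\end{proof}

\begin{prop}\label{mut}
The functor $\Phi$ is an equivalence $\per(T_+)\to\per(T_-)$, and $\Phi^{-1}M^-(\la)$ is a mutation of $M^+(\la)$ for every $\la$. If there is no $\mu\prec\la$, then
\[
\Phi M^+(\la)\cong M^-(\la)\langle m\rangle,\qquad\text{where }m=\deg\psi(C^+_\la,C^-_\la).
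\]
\end{prop}

\begin{proof}
Put $N(\la)=\Phi M^+(\la)$, and compute it with the resolution of Proposition \ref{cube}. Apply Lemma \ref{free} at the vertex $v_\la$ over $X_+$; the lemma holds for every chamber $C'$ of $\mathbb E$. It shows that $N(\la)$ is a module. It also shows that $N(\la)(C')$ has a basis indexed by the $\la$-tableaux $\sigma$ of type $C'$, in degrees $\deg\psi(C_\la^+,\sigma C')$.

So $N(\la)$ and $M^-(\la)$ have the same dimension on every chamber. Hence $N(\la)$ is a $T_-$-module with the same ungraded composition factors as $M^-(\la)$. Consequently the group
\[
\Ext^*(N(\la),M^-(\mu)^\circledast)
\]
is one-dimensional for $\mu=\la$, and otherwise vanishes unless $c_-(\mu)>c_-(\la)$.

Let $v$ be the limit of $v_\la$ over $X_0$. We saw in the last proof that $N(\la)$ is represented by a complex of modules induced from $\W_v^-$. So the same group vanishes unless $M^-(\mu)$ is non-zero on a chamber near $v$. By \eqref{supp}, this forces $\mu\sim\la$ or $c_0(\mu)<c_0(\la)$. As $\varepsilon$ is small, the two conditions together leave only $\mu=\la$ and $\mu\prec\la$.

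Therefore $N(\la)$ lies in $\langle M^-(\mu):\mu\preceq\la\rangle$, and it is a shift of $M^-(\la)$ modulo $\langle M^-(\mu):\mu\prec\la\rangle$. By induction,
\[
\langle N(\mu):\mu\prec\la\rangle=\langle M^-(\mu):\mu\prec\la\rangle,\qquad M^-(\la)\in\langle N(\mu):\mu\preceq\la\rangle .
\]
With Proposition \ref{ff}, this shows that $\Phi$ is an equivalence. By \eqref{semi} we have $\Hom^*(M^-(\la),M^-(\mu))=0$ for $\mu\prec\la$, so $M^-(\la)$ is a mutation of $N(\la)$.

If there is no $\mu\prec\la$, then $N(\la)$ is a shift of $M^-(\la)$. The shift is found by evaluating on $C_\la^-$.
\end{proof}

\section{Level-rank duality and addition of a runner}\label{s5}

\subsection{The Rouquier case}

\begin{prop}\label{base}
Suppose that $x_{a+1}-x_a>w$ for all $a$. Then there is an equivalence $\per(T_X)\to\per(A\wr\Sy_w)$ sending each $M(\la)$ to a shift of $\Delta^A(\la)$.
\end{prop}

\begin{proof}
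Call a chamber \textbf{separated} if $|y_i-y_k|>1$ on it for all $i\ne k$. Its \textbf{type} is $\mathbf j\in\{0,\dots,e\}^w$, where $j_i$ is the number of $x_a$ less than $y_i$. Every type occurs; choose one separated chamber $C_{\mathbf j}$ of each type.

\emph{Step 1: the morphisms between separated chambers.} Let $C$ be separated, and let $y_i<y_k$ be consecutive coordinates with $j_i=j_k$. Then $r(s_{ik}C,C)=Y_k-Y_i-h$, so
\[
\theta_{ik}=s_{ik}+h\,(Y_k-Y_i)^{-1}(1-s_{ik})
\]
lies in $H(C,C)$. It specialises to $s_{ik}$, and hence the identity operator lies in $\W(C,s_{ik}C)$. So all separated chambers of the same type are isomorphic through the identity operator.

Moving one $y_i$ at a time past one $x_a$, we find that $\prod_iY_i^{\max(j_i'-j_i,0)}$ lies in $\W(C_{\mathbf j},C_{\mathbf j'})$. For separated chambers and $h=0$, the factors $Y_i-Y_k$ of $r(\sigma C,C')$ cancel $\delta_\sigma$ in \eqref{lead}. So these monomials, multiplied by permutations, have the leading terms of a basis. Thus the full subcategory of $\W_X$ on the $C_{\mathbf j}$ is $\widetilde A\wr\Sy_w$. The two gradings agree after shifting the objects.

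\emph{Step 2: a dimension count.} Let $\epsilon\in T_X$ be the sum of the identity maps of the $C_{\mathbf j}$. If some $j_i=0$ then $c(C_{\mathbf j})=-\infty$. So $\epsilon T_X\epsilon$ is a quotient of $A\wr\Sy_w$.

On a separated chamber, the tableau inequalities say that the entries increase along rows and columns, and that those in component $a$ exceed $x_a$. Counting such tableaux gives $\dim\epsilon M(\la)=\dim\Delta^A(\la)$. Both algebras are quasi-hereditary with duality, so
\[
\dim\epsilon T_X\epsilon=\sum_\la(\dim\epsilon M(\la))^2=\dim A\wr\Sy_w .
\]
Hence $\epsilon T_X\epsilon=A\wr\Sy_w$. This has as many simple modules as $T_X$, so multiplication by $\epsilon$ is a Morita equivalence.

\emph{Step 3: the labels.} Put $w_a=|\la^{(a)}|$ and $\mathbf j=(1^{w_1},\dots,e^{w_e})$, and take $y_1<\dots<y_w$ on $C_{\mathbf j}$. We claim that $M(\la)(C_{\mathbf j})$ is the representation $V=\boxtimes_aS^{\la^{(a)}}$ of $\prod_a\Sy_{w_a}$. The dimensions agree.

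Suppose node $k$ lies in component $a$ and has position $x_a+m_k$. The substitution $Y_k\mapsto Y_k+z_a+m_kh$ identifies $H_{v_\la}$ with $R\otimes\W_{v_\la}$. So $K_\la$ deforms over $R$, with $Y_k$ acting on $C_\la$ by $z_a+m_kh$. Inducing gives an $R$-free deformation $\widehat M$ of $M(\la)$. The symmetric polynomials in the $Y_k$ are central, so they act on $\widehat M$ by evaluation at these values.

The operators $\theta_k=\theta_{k,k+1}$, for $j_k=j_{k+1}$, are the standard operators of the degenerate affine Hecke algebra. They give an action of $\prod_a\Sy_{w_a}$ on $\widehat M(C_{\mathbf j})$, and $Y_{k+1}=\theta_kY_k\theta_k+h\theta_k$. If $k$ is the first index with $j_k=a$, then $Y_k-z_a$ factors through a separated chamber whose type has smaller sum. There are no $\la$-tableaux on such a chamber, so $Y_k$ acts as $z_a$. It follows that every $Y_k$ with $j_k=a$ acts as $z_a$ plus $h$ times the corresponding Jucys--Murphy element.

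Comparing the two actions of the symmetric polynomials, every constituent $\boxtimes_aS^{\nu^{(a)}}$ has the same contents in $\F$ as $\la$, component by component. As $\F\Sy_w$ is semisimple, this forces $\nu=\la$. Specialising proves the claim.

Since $\epsilon M(\la)$ vanishes on all types of smaller sum, the claim gives a non-zero map $\Delta^A(\la)\to\epsilon M(\la)$. Define a permutation $\rho$ of the multipartitions by letting $\epsilon D(\rho\la)$ be the head of $\Delta^A(\la)$. By Proposition \ref{qh}, either $\rho\la=\la$ or $c(\rho\la)>c(\la)$. So $\rho$ is the identity. The map is therefore surjective, and it is an isomorphism by Step 2.
\end{proof}

\subsection{The general case}

\begin{thm}\label{main}
For every regular $X$ there is an equivalence $\kappa\colon D^b(B_X)^{\mathrm{op}}\to\per(T_X)$ with $\kappa\Delta(\la)\cong M(\la)$ for all $\la$.
\end{thm}

\begin{proof}
We first prove that there is an equivalence with $\kappa\Delta(\la)\cong M(\la)[n_\la]$ for some integers $n_\la$. For Rouquier blocks this is Corollary \ref{koszul} and Proposition \ref{base}.

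Suppose that we have such an equivalence $\kappa_+$ for $X_+$. By Proposition \ref{losev}, $\kappa_+\Psi\Delta^-(\la)$ is a mutation of $M^+(\la)$. By Proposition \ref{mut}, so is $\Phi^{-1}M^-(\la)$. Mutations are unique up to shift, so $\Phi\kappa_+\Psi$ is an equivalence of the required kind for $X_-$. Exchanging the names $a$ and $b$ covers crossings in the other direction. Any two alcoves are joined by a sequence of wall-crossings, so the assertion holds for all $X$.

It remains to show that $n_\la$ is constant. Consider the partial order generated by setting $\la<\mu$ whenever $\la\ne\mu$ and $\Ext^*(\Delta(\la),\Delta(\mu))\ne0$. Equivalently, $\Hom^*(M(\mu),M(\la))\neq0$. The algebra $B_X$ is quasi-hereditary for this order, and $T_X$ for the opposite order. Indeed, the standard filtrations of the projectives are built from such extensions, and composition factors are then controlled by reciprocity.

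Let $\mu$ cover $\la$. On either side, the extensions between the two standard modules can be computed in a highest weight subquotient with two simple objects. In such a graded category with duality, let $V$ be the multiplicity space of the lower simple object in the upper standard object. By reciprocity, the lower standard object has a two-term projective resolution whose kernel is the upper standard object tensored with $V$. So from the lower standard object to the upper one we have $\Hom=V$ and $\Ext^1=V^*$, and no higher extensions.

For $B_X$, this gives equal non-zero dimensions in degrees $0$ and $1$. For $T_X$, by \eqref{tot}, it gives equal dimensions in degrees $m$ and $1-m$ for every $m$. In both cases the degrees are symmetric about $1/2$, so $n_\la=n_\mu$. Since $B_X$ is a block, the poset is connected. Hence $n_\la$ is constant, and we can shift $\kappa$ to make it zero.
\end{proof}

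\subsection{Extensions and characters}

\begin{thm}\label{ext}
The graded space $\mathcal C(\la,\mu)=\bigoplus_IM(\la)(C_I(\mu))$ has a differential of degree one, increasing $|I|$ by one, such that
\[
\Ext^i_{B_X}(\Delta(\la),\Delta(\mu))\cong H^i(\mathcal C(\la,\mu)).
\]
The total dimension of these groups is at most $2^ww!$. If $e\ge2w$, equality holds for some block and some $\la,\mu$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the left-hand side is $\Hom^i(M(\mu),M(\la))$. Compute this with the resolution of $M(\mu)$ induced from Proposition \ref{cube}. The summand indexed by $I$ has homological degree $|I|$ and is generated in degree $|I|$. So an element of $M(\la)(C_I(\mu))$ of degree $m$ contributes in total degree $m$. There are $2^w$ sets $I$, and at most $w!$ tableaux for each.

For equality, take a Rouquier block. Let $\la$ have one node in each of the components $1,\dots,w$, and $\mu$ one node in each of the components $w+1,\dots,2w$. By Theorem \ref{rock}, the total Ext group is
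\[
\bigoplus_{\sigma\in\Sy_w}\ \bigotimes_{a=1}^w\Ext^*_Z(\Delta_a,\Delta_{w+\sigma(a)}),
\]
and each tensor factor is two-dimensional.
\end{proof}

The duality also gives a test for the characters of simple modules. Put
\[
t_{\la\mu}(\mathsf v)=\sum_m[M(\la):D(\mu)\langle m\rangle]\mathsf v^m .
\]
These Laurent polynomials are determined by the ranks of the maps $M(\mu)(C_\nu)\to M(\mu)^\circledast(C_\nu)$ in each degree. The matrices involved have size at most $w!$, whatever the value of $n$.

\begin{cor}
Fix $\mu$, and suppose that $t_{\la\mu}(\mathsf v)\in\mathsf v\Z[\mathsf v]$ for all $\la\ne\mu$. Then
\[
\sum_i\dim\Ext^i(\Delta(\la),L(\mu))\,\mathsf v^i=t_{\la\mu}(\mathsf v),\qquad[L(\mu)]=\sum_\la t_{\la\mu}(-1)[\Delta(\la)].
\]
\end{cor}

\begin{proof}
Let $\kappa E$ be the projective cover of $D(\mu)$. Then $\Hom^*(\Delta(\la),E)$ has Poincar\'e polynomial $t_{\la\mu}$, so $E$ has no cohomology in negative degrees. By reciprocity, $E$ is built from one copy of $\Delta(\mu)$ and from objects $\Delta(\la)[m]$ with $m\ge1$, with multiplicities given by $t_{\la\mu}$. So $E$ is a module, and it is a quotient of $\Delta(\mu)$. Since $\Hom(\Delta(\la),E)=0$ for $\la\ne\mu$, it is $L(\mu)$.
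\end{proof}

\subsection{Addition of a runner}
Let $X^+$ be a regular point obtained from $X$ by adjoining further coordinates $\xi$. The algebras $T_X$ and $T_{X^+}$ are defined for any numbers of coordinates. To speak of $B_X$ and $B_{X^+}$, we assume that both numbers are quantum characteristics satisfying $(*)$ over $\F$.

Let $\la^+$ be $\la$ with empty components adjoined. On the abacus, this inserts for each $\xi$ a runner with beads at $\xi-1,\xi-2,\dots$. Let $U(\la)$ be the number of pairs consisting of a new coordinate $\xi$ and a node of $\la$ with position greater than $\xi$.

\begin{thm}\label{runner}
There is a fully faithful triangulated functor $D^b(B_X)\to D^b(B_{X^+})$ sending $\Delta(\la)$ to $\Delta(\la^+)[U(\la)]$. Hence, for all $\la,\mu$ and $i$,
\[
\Ext^i_{B_X}(\Delta(\la),\Delta(\mu))\cong\Ext^{i+U(\mu)-U(\la)}_{B_{X^+}}(\Delta(\la^+),\Delta(\mu^+)).
\]
\end{thm}

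\begin{proof}
By Theorem \ref{main}, it suffices to construct a fully faithful functor $\per(T_X)\to\per(T_{X^+})$ sending $M(\la)$ to $M(\la^+)\langle U(\la)\rangle$. We may adjoin one coordinate $\xi$ at a time.

For $\xi\gg0$, the category $\W_X$ is the full subcategory of $\W_{X^+}$ on the chambers where all $y_i<\xi$. Derived induction from it is fully faithful on perfect complexes. It sends $M(\la)$ to $M(\la^+)$, because both are induced from the same local module $K_\la$. Here $U(\la)=0$.

Now decrease $\xi$ to the required value, crossing walls one at a time, and apply $\Phi$ at each wall. In the notation of Subsection \ref{walls}, $\xi$ is the coordinate $x_b$. The corresponding component of $\la^+$ is empty, so there is no $\mu\prec\la^+$. By Proposition \ref{mut}, $\Phi$ sends $M(\la^+)$ to $M(\la^+)\langle m\rangle$. The hyperplanes separating the two chambers $C_{\la^+}$ are the $y_k=\xi$ for the nodes $k$ whose position $\xi$ has just passed. So $m$ is the increase in $U(\la)$.
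\end{proof}

\begin{rmk}
Write $\la\le\mu$ if the nodes can be matched so that each position for $\la$ is at most the corresponding position for $\mu$. By \eqref{supp} and Theorem \ref{ext}, the blocks are quasi-hereditary for this order.

Suppose that $\la\le\mu$ and $U(\la)=U(\mu)$. Then a multipartition between $\la^+$ and $\mu^+$ has no node at any of the positions $\xi$. So it has the form $\nu^+$ with $U(\nu)=U(\la)$. The functor of Theorem \ref{runner} therefore identifies the standardly filtered objects of the two interval subquotients, and hence the subquotients themselves \cite{DR92}. In particular
\[
[\Delta(\mu):L(\la)]=[\Delta(\mu^+):L(\la^+)].
\]
Over $\C$, this is the theorem of \cite{Fay09} at $v=1$.
\end{rmk}

\section{Example of runner removal and a conjecture}\label{s6}

\begin{exe}
Let $\F$ have characteristic $3$, and take $q=-1$, $e=2$, $w=2$ and $X=(0,\frac12)$. The multipartitions $\la=((2),\varnothing)$ and $\mu=(\varnothing,(2))$ correspond to the partitions $(3,1)$ and $(4)$.

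The chambers $C_I(\mu)$ contain the points $(\frac12\pm\varepsilon_1,\frac32\pm\varepsilon_2)$. A $\la$-tableau needs two entries more than $1$ apart. So there is one tableau for $I=\varnothing$, of degree $1$, and one for $I=\{1\}$, of degree $0$. The differential raises both $|I|$ and the degree, so it vanishes. Hence $\Ext^i(\Delta(3,1),\Delta(4))$ is $\F$ for $i=0,1$, and is zero otherwise.

Now insert a runner at $\xi=\frac14$ and take $q=1$, so that $e=3$. The partitions become $(4,1,1)$ and $(6)$. We have $U(\la)=1$ and $U(\mu)=2$, so the balancing condition fails. Theorem \ref{runner} shows that for the classical Schur algebra, $\Ext^i(\Delta(4,1,1),\Delta(6))$ is $\F$ for $i=1,2$, and is zero otherwise.
\end{exe}

Proposition \ref{losev} holds in every characteristic, and Sections \ref{s3} and \ref{s4} do not use the semisimplicity of $\F\Sy_w$. The assumption $(*)$ is needed for the Rouquier blocks with which the induction starts. We therefore expect the following, where in characteristic $2$ the category $H$ should be defined over $\Z$ and then reduced.

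\begin{conj}
Theorem \ref{main} holds without the assumption $(*)$.
\end{conj}

For Ariki--Koike algebras of level $r$, the results over $\C$ suggest replacing the quiver with one loop by the cyclic quiver with $r$ vertices. We do not know a block that could start the induction in that case.

\end{document}
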